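\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Counting the poles of ratios of Artin $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

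\subsection*{Abstract}
Consider a ratio of Artin $L$-functions whose degrees differ by two, in which the denominator does not come from a subrepresentation of the numerator. Assuming the extended Riemann hypothesis, we show that it has at least $T(\log T)^{-A}$ poles up to height $T$. This is sharp apart from the value of $A$. The proof rests on an approximate converse theorem, which tolerates this many poles and uses only the untwisted functional equation.

\section{Introduction}

Unrelated $L$-functions are expected to share essentially no zeros. A ratio of two such functions should therefore have on the order of $T\log T$ poles up to height $T$. Our aim is to come within a power of $\log T$ of this prediction for ratios of degree two.

The degree of a ratio is the degree of its numerator minus that of its denominator, and the problem becomes harder as it grows. In degree at most $0$ there are quantitative results \cite{MM,BP,Sr}, and in degree $1$ Booker proved that there are infinitely many poles \cite{Bo2}. Special ratios of degree $2$ were treated in \cite{R1,NO}. Hochfilzer and Oliver \cite{HO} showed that $L(s,\phi)/\zeta(s)$ has infinitely many poles when $\phi$ is a $3$-dimensional Artin representation, $L(s,\phi)$ is primitive, and complex conjugation fixes a non-zero vector. Raghunathan \cite{R2} extended this to degrees $n+2$ and $n$. These degree $2$ arguments pass from finitely many poles to exact automorphy, in the later papers by the method of \cite{Bo1}, and they give no rate of growth.

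We write ERH for the Riemann hypothesis for all Dedekind zeta functions. A proof of ERH, based on work of OpenAI, has recently been posted \cite[Theorem~1.1]{Liu}. We have not verified it, and so we keep ERH as a hypothesis. A ratio of Artin $L$-functions is the $L$-function of a virtual character, and our main result is as follows.

\begin{theorem}\label{thm.main}
Assume ERH. Let $K/\Q$ be a finite Galois extension, and let $\psi$ be a virtual character of $\mathrm{Gal}(K/\Q)$ with $\psi(1)=2$ which is not a character. Put $\kappa=\langle\psi,\psi\rangle$. For all sufficiently large $T$, the function $L(s,\psi)$ has at least
\[
T(\log T)^{-2\kappa-5}
\]
distinct poles $\frac12+it$ with $|t|\le T$. In particular, if $\phi$ is irreducible of dimension $3$, then $L(s,\phi)/\zeta(s)$ has at least $T(\log T)^{-9}$ such poles.
\end{theorem}

The number of poles is trivially $O(T\log T)$, so it is $T^{1+o(1)}$. The same proof applies to automorphic $L$-functions, under the corresponding conjectures.

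\begin{theorem}\label{thm.aut}
Let $\pi$ and $\pi'$ be cuspidal automorphic representations of $\GL_{n+2}$ and $\GL_n$ over $\Q$, where $n\geq1$. Suppose that their central characters have finite order and that they satisfy the Ramanujan conjecture at the finite places. Assume the Riemann hypothesis for Rankin--Selberg $L$-functions. For all sufficiently large $T$, the ratio $L(s,\pi)/L(s,\pi')$ has at least $T(\log T)^{-9}$ distinct poles $\frac12+it$ with $|t|\le T$.
\end{theorem}

With so many poles permitted, we cannot aim at an exact modular relation. In Section~\ref{sec.converse} we show instead that, if the poles are few, the associated Fourier series satisfies a Fricke relation in mean square near the real axis. The Euler product upgrades this to approximate invariance under $\Gamma_1(N)$. We deduce that the Dirichlet coefficients are close to a short linear combination of Hecke eigenvalues of cusp forms. In Section~\ref{sec.proof} we show that such combinations obey a convexity inequality which our coefficients violate, because $\kappa>1$. The estimates needed along the way are collected in Section~\ref{sec.prelim}.

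Several ideas are borrowed. The use of an Euler product in place of twists was proposed by Conrey and Farmer \cite{CF}; see also \cite{BBB,BLZ}. We use the Tur\'an--Kubilius inequality in the spirit of K\'atai \cite{Ka}, and the sieve as Holowinsky does \cite{Ho}. Lemma~\ref{lem.MR} adapts the iteration of Matom\"aki and Radziwi\l\l\ \cite{MR} to the $\GL_2$ spectrum. Proposition~\ref{prop.RS} is an estimate of subconvex strength, related to the bounds in \cite{Ne}. Its proof, by averaging along a unipotent flow, is inspired by \cite{Ve,NV}.

The following Example and Remarks indicate the scope of Theorem~\ref{thm.main}.

\begin{example}
Let $k$ be a quartic field whose normal closure has group $A_4$ or $S_4$. Under ERH, $\zeta_k(s)/\zeta(s)^2$ has at least $T(\log T)^{-9}$ poles up to height $T$. In the $A_4$ case, every unramified Euler factor of this ratio is the reciprocal of a quadratic polynomial, just as for a modular form.
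\end{example}

\begin{remark}
There is no condition on complex conjugation or on the Euler factors. Granted \cite[Theorem~1.1]{Liu}, which also asserts Artin's holomorphy conjecture, we obtain a dichotomy. A ratio of Artin $L$-functions of degree two has either no poles in the open critical strip, or $T^{1+o(1)}$ of them up to height $T$.
\end{remark}

\begin{remark}
We do not obtain a positive proportion of the expected poles, and we prove nothing about ratios of degree three or more. Note also that a pole of $L(s,\phi)/\zeta(s)$ is a point where $\zeta(s)$ vanishes to higher order than $L(s,\phi)$. It may be a common zero if it is a multiple zero of $\zeta(s)$.
\end{remark}

\section{Preliminaries}\label{sec.prelim}

We write $e(x)=e^{2\pi ix}$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, and we denote the divisor functions by $d(n)$ and $d_D(n)$. We fix a smooth function $\varrho\geq0$, supported in $[1,2]$, with $\int\varrho=1$. The letter $C$ denotes a constant which may change from line to line, and $\epsilon>0$ is arbitrarily small.

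\subsection{Euler products}
Consider a finite product
\[
F(s)=\prod_iL_i(s)^{m_i}=\sum_{n\ge1}a_nn^{-s},\qquad m_i\in\Z.
\]
Each $L_i$ is the $L$-function either of a finite order Hecke character of a number field, or of a cuspidal representation over $\Q$ which has central character of finite order and satisfies the Ramanujan conjecture at the finite places. Thus $a_n$ is multiplicative, and $|a_n|\le d_D(n)$ for some $D$. Writing $\bar F(s)=\overline{F(\bar s)}$, we have
\begin{equation}\label{eq.FE}
\gamma(s)F(s)=\varepsilon_Fq^{\frac12-s}\bar\gamma(1-s)\bar F(1-s),\qquad\gamma(s)=\prod_j\Gamma_\R(s+\mu_j)^{\pm1},
\end{equation}
where $|\varepsilon_F|=1$, $q\in\Q_{>0}$, and $\mu=\sum_j\pm\mu_j$ is an integer. We make four assumptions throughout.
\begin{enumerate}
\item[(H1)] $F$ has degree $2$, and each $L_i$ satisfies the Riemann hypothesis.
\item[(H2)] $\sum_{p\le x}|a_p|^2\log p=\kappa x+O(x^{2/3})$ for some $\kappa>1$.
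\item[(H3)] There is an integer $N\ge5$ with $N/q\in\Z$ such that $\sum_{p\equiv b\bmod c}|a_p|^2/p=\infty$ whenever $N\mid c$, $(b,c)=1$ and $b\equiv1\bmod N$.
\item[(H4)] For any Dirichlet characters $\chi_1,\chi_2$, there are a bounded sequence $w_p$ and a constant $m\ne0$ such that, for $j\in\{1,2\}$ and $r\in\R$,
\[
\sum_{p\le x}\frac{w_p\bar a_p}p=m\log\log x+O(1),\qquad\sum_{p\le x}w_p\bar\chi_j(p)p^{ir}\ll x^{\frac12}\log^2(x(2+|r|)).
\]
\end{enumerate}

Put $E(Y)=(\log(2+Y))^{\kappa-1}$ and $\Theta_p=\sum_{j\ge0}|a_{p^j}|^2p^{-j}$. By (H2) and the Landau--Selberg--Delange method \cite[Theorem~1]{GK}, for fixed $M$ we have
\begin{equation}\label{eq.mean}
\sum_{n\le Y,\ (n,M)=1}|a_n|^2=A_MYE(Y)\Big(1+O\Big(\frac1{\log Y}\Big)\Big),\qquad A_M=A_1\prod_{p\mid M}\Theta_p^{-1}>0.
\end{equation}
Separating the part of $n$ composed of primes dividing $m$, we deduce that, uniformly in $m$,
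\begin{equation}\label{eq.div}
\sum_{n\le Y,\ m\mid n}|a_n|^2\ll\frac{d(m)^C}mYE(Y).
\end{equation}

\begin{lemma}\label{lem.shift}
For fixed integers $l,l'\ge1$ and $j\ne0$, the sum of $|a_ma_n|$ over $n\le Y$ and $lm-l'n=j$ is $o(YE(Y))$.
\end{lemma}
\begin{proof}
Let $b$ be the multiplicative function equal to $d_D$ at powers of the primes dividing $ll'$, and to $|a|$ at other prime powers. Then $|a_ma_n|\le b(lm)b(l'n)$. For multiplicative $b$ with $0\le b\le d_D$, \cite[Theorem~1.2]{Ho} gives
\[
\sum_{n\le Y}b(n)b(n+j)\ll Y(\log Y)^{\epsilon-2}\prod_{p\le Y}\Big(1+\frac{b(p)}p\Big)^2.
\]
By (H2) and Cauchy--Schwarz, this is $\ll Y(\log Y)^{2\sqrt\kappa-2+\epsilon}$. Finally, $2\sqrt\kappa-2<\kappa-1$.
\end{proof}

\begin{lemma}\label{lem.TK}
Let $z_p$ be supported on the primes in $(P,Q]$, where $Q\le Y^{1/10}$. Suppose that $\sum z_p\bar a_p/p=1$, that $\sum|z_p|/p\ll1$, and that $\beta=\sum|z_p|^2/p\ll1$. Then
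\[
\sum_{n\le Y}\Big|a_n-\sum_{p\mid n}z_pa_{n/p}\Big|^2\ll YE(Y)\Big(\beta+\frac1P+\frac{\log Q}{\log Y}\Big),\qquad\sum_{n\le Y}\Big(\sum_{p\mid n}|z_pa_{n/p}|\Big)^2\ll YE(Y).
\]
\end{lemma}
\begin{proof}
Let $p\ne p'$, where each is either $1$ or a prime in $(P,Q]$. We bound the terms with $(m,pp')>1$ by Cauchy--Schwarz and \eqref{eq.div}, and apply \eqref{eq.mean}, to get
\[
\sum_{m\le Y/pp'}a_{p'm}\bar a_{pm}=\frac{A_1YE(Y)}{pp'}\Big(a_{p'}\bar a_p+O\Big(\frac1P+\frac{\log Q}{\log Y}\Big)\Big).
\]
Now expand the first square. The diagonal terms with $p=p'$ prime contribute $O(\beta YE(Y))$. Up to an error of the same size, the main terms combine to $A_1YE(Y)|1-\sum z_p\bar a_p/p|^2=0$. The second bound follows from the same expansion with absolute values.
\end{proof}

\begin{lemma}\label{lem.moments}
Let $\varphi\in C_c^\infty(0,\infty)$, and put $\mathcal Q(s)=\sum_pa_p\varphi(\log p/\log X)p^{-s}$. For each integer $j\ge1$, and for $X^{1/2}\le Y\le X^2$,
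\[
\int_{Y\le|t|\le2Y}|\mathcal Q(\tfrac12+it)|^{2j}dt\ll_{\varphi,j}Y.
\]
\end{lemma}
\begin{proof}
It suffices to treat a single $L_i$. Write $-L_i'/L_i=\sum\Lambda_i(n)n^{-s}$, and denote the zeros by $\frac12+i\gamma$. For $\xi\in C_c^\infty(\R)$, put $\hat\xi(u)=\int\xi(v)e^{iuv}dv$. For $|t|\asymp Y$, the explicit formula \cite[Section~5.5]{IK} reads
\[
\sum_\gamma\hat\xi((\gamma-t)\log X)=O(1)-\frac1{\log X}\sum_n\Big(\frac{\Lambda_i(n)}{n^{1/2+it}}\xi\Big(\frac{\log n}{\log X}\Big)+\frac{\bar\Lambda_i(n)}{n^{1/2-it}}\xi\Big(-\frac{\log n}{\log X}\Big)\Big).
\]
Proper prime powers contribute $O(1)$. First take $\xi$ supported in $[-\frac1{4j},\frac1{4j}]$, with $\hat\xi\ge0$ on $\R$ and $\hat\xi\ge1$ on $[-1,1]$. By the mean value theorem for Dirichlet polynomials, the number of $\gamma$ within $1/\log X$ of $t$ has bounded $2j$th moment. Next take $\xi(v)=\varphi(v)/v$. This gives $\mathcal Q(\frac12+it)\ll1+\sum_\gamma(1+|\gamma-t|\log X)^{-2}$. The zeros with $|\gamma-t|>1$ contribute $O(1)$. We group the others in intervals of length $1/\log X$ and apply Minkowski's inequality.
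\end{proof}

\subsection{Poincar\'e series}
Let $G=\SL_2(\R)$ and $\Gamma=\Gamma_1(N)$, and let $\Gamma_\infty$ be generated by $\mathbf t=\mat1101$. For $y>0$, write
\[
[x,y,\tau]=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}\begin{pmatrix}1&0\\\tau&1\end{pmatrix}.
\]
These matrices form an open set $G^\circ$, and $\pm G^\circ$ has full measure. On $G^\circ$, Haar measure is $y^{-2}dx\,dy\,d\tau$ and the Casimir operator is $\mathcal C=y^2\partial_y^2+y\partial_x\partial_\tau$. If the bottom row of $[x,y,\tau]$ is $(u,v)$, then $y=v^{-2}$ and $\tau=u/v$.

For $p\nmid N$, let $\langle p\rangle$ be the diamond operator on $L^2(\Gamma\backslash G)$. Scaling matrices to have determinant $1$, put
\[
T_p\Phi(g)=p^{-\frac12}\Big(\sum_{b\bmod p}\Phi\left(\mat1b0pg\right)+(\langle p\rangle\Phi)\left(\mat p001g\right)\Big).
\]
These are commuting normal operators. The space $L^2(\Gamma\backslash G)$ is the orthogonal sum of the constants and the following subspaces, on each of which every $\langle p\rangle$ is a scalar.
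\begin{itemize}
\item Spaces $\HH_\sigma$, indexed by the cuspidal representations $\sigma$ of $\GL_2$ over $\Q$ with conductor dividing $N$ and central character of finite order. Here $T_p=\lambda_\sigma(p)$ and $\mathcal C=\nu_\sigma\in\R$. The letter $\sigma$ always denotes such a representation.
\item Finitely many Eisenstein spaces $\HH_{\chi_1,\chi_2}$. Each is a direct integral over real $r$, with $T_p=\chi_1(p)p^{ir}+\chi_2(p)p^{-ir}$ and $\mathcal C=-\frac14-r^2$.
\end{itemize}

A \emph{seed} is a function $S(z)$ on the upper half-plane which has period $1$, is supported in $y\ge y_0$ for some $y_0>0$, and has $\|S\|^2=\int_0^\infty\int_0^1|S|^2y^{-2}dx\,dy<\infty$. For $h\ge1$, define $S^h([x,y,\tau])=S(x+iy)h^{-1}\varrho(\tau/h)$, extend it by zero to $G$, and put
\[
\PP_hS(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}S^h(\gamma g).
\]
The next lemma is a spectral large sieve inequality in the sense of \cite{DI}. It matters that it loses only a constant.

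\begin{lemma}\label{lem.sieve}
If $S$ is supported in $y\ge y_0$, then $\|\PP_hS\|^2\ll(h^{-1}+y_0^{-1})\|S\|^2$.
\end{lemma}
\begin{proof}
A triangle with a vertex at the origin and area $A$ contains at most $1+2A$ primitive vectors of a unimodular lattice. Indeed, when these are ordered by slope, consecutive vectors span non-overlapping triangles of area at least $\frac12$. The bottom rows of the contributing $\gamma g$ are distinct primitive vectors of $\Z^2g$ with $0<v\le y_0^{-1/2}$ and $0\le u\le2hv$. So the sum has at most $1+2h/y_0$ terms. Apply Cauchy--Schwarz and unfold.
\end{proof}

The map $V_pS(z)=p^{-1/2}S(pz)$ is an isometry, with adjoint $U_pS(z)=p^{-1/2}\sum_{b\bmod p}S((z+b)/p)$. The norm of $U_pS$ equals that of the part of $S$ whose frequencies are divisible by $p$. By unfolding, the adjoint of $\PP_h$ sends $\Phi$ to $\int\Phi([x,y,\tau])h^{-1}\varrho(\tau/h)d\tau$. Applying this to $T_p\Phi$ and taking adjoints, we find
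\begin{equation}\label{eq.Hecke}
T_p^*\PP_h=\PP_hV_p+\langle p\rangle^{-1}\PP_hU_p.
\end{equation}

\begin{lemma}\label{lem.amp}
Let $P>N$ and $I\subset(P,2P]$, let $w_p$ be bounded, and put $B_I=\sum_{p\in I}w_pT_p^*$. Let $S$ be a seed supported in $y\ge y_0$ whose frequencies are positive. Denote by $S^{(r)}$ the part of $S$ whose frequencies have exactly $r$ distinct prime factors in $I$. If $\ell\ge1$ and $P^\ell\ge y_0$, then
\[
\|B_I^\ell\PP_hS\|\ll(C\ell)^{\ell/2}P^\ell y_0^{-1/2}\sum_{r\ge0}e^{r/2}\|S^{(r)}\|.
\]
\end{lemma}
\begin{proof}
Project to one of the finitely many eigenspaces of the diamond operators. By \eqref{eq.Hecke}, $B_I$ then acts on seeds as $\sum_{p\in I}(w_pV_p+w_p'U_p)$, where $|w_p'|=|w_p|$. Suppose that each frequency of a seed $S'$ has at most $r$ prime factors in $I$. Each frequency of $\sum w_pV_pS'$ arises from at most $r+1$ primes, and $\sum_p\|U_pS'\|^2\le r\|S'\|^2$. By Cauchy--Schwarz, the operator multiplies $\|S'\|$ by at most $(CP(r+1))^{1/2}$. It also raises $r$ by at most one. Hence its $\ell$th power multiplies $\|S^{(r)}\|$ by at most $(CP(r+\ell))^{\ell/2}\le(CP\ell)^{\ell/2}e^{r/2}$. The resulting seed is supported in $y\ge y_0(2P)^{-\ell}$, and Lemma~\ref{lem.sieve} completes the proof.
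\end{proof}

\subsection{Rankin--Selberg sums}
We set $\lambda_\sigma(n)=0$ when $(n,N)>1$. We will use the standard bounds
\begin{equation}\label{eq.lambda}
|\lambda_\sigma(n)|\le d(n)n^{\vartheta}\ \text{ with }\vartheta=\tfrac7{64},\qquad\sum_{n\le x}|\lambda_\sigma(n)|^2\ll(1+|\nu_\sigma|)^\epsilon x.
\end{equation}
The first is from \cite{KS}. The second is due to Iwaniec; see \cite[Proposition~19.6]{DFI}, and use the Rankin--Selberg asymptotic when $x$ exceeds a power of $1+|\nu_\sigma|$.

\begin{prop}\label{prop.RS}
Let $\delta_0=1/200$. There are constants $r_\sigma\ge0$ such that, if $|\nu_\sigma|,|\nu_{\sigma'}|\le Y^{1+\delta_0}$, then
\[
\frac1Y\sum_n\lambda_\sigma(n)\overline{\lambda_{\sigma'}(n)}\varrho\Big(\frac nY\Big)=r_\sigma\mathbf 1_{\sigma=\sigma'}+O_N(Y^{-\delta_0}).
\]
\end{prop}
\begin{proof}
Write $\nu=\nu_\sigma$ and $\nu'=\nu_{\sigma'}$. Apart from the Euler factors at $N$, the Dirichlet series attached to the sum is $L(s,\sigma\times\tilde\sigma')$ divided by a Dirichlet $L$-function at $2s$. For each combination of archimedean types, the analytic conductor is $\ll(1+|\nu|^{1/2}+|\nu'|^{1/2}+|\nu-\nu'|)^2$. If $|\nu-\nu'|\le Y^{1-3\delta_0}$, we move the contour to $\Re s=\frac12+\epsilon$, and the convexity bound gives an error $O(Y^{-3\delta_0/2+\epsilon})$. We may therefore assume that
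\[
\omega=\frac{\nu-\nu'}{4\pi^2Y}\quad\text{satisfies}\quad Y^{-3\delta_0}\ll|\omega|\ll Y^{\delta_0}.
\]

\subsubsection*{Step 1: Mass in the cusps}
Let $W$ be a smooth vector in the Kirillov model of $\sigma_\infty$, whose invariant norm is that of $L^2(\R^\times,dy/|y|)$; see \cite{JL}. Take the indicator function of $\Z_p^\times$ at each $p\mid N$, and the spherical vector at the other primes. We obtain a cusp form $\phi_W$ on $\Gamma'\backslash G$, where $\Gamma'=\Gamma_1(N^3)$. If $W$ is supported in $(0,\infty)$, then
\[
\phi_W([x,y,0])=\sum_{n\ge1}\lambda_\sigma(n)n^{-\frac12}W(ny)e(nx).
\]
We claim that, for all $W$, all $\gamma\in\SL_2(\Z)$, all $\tau$, and all $y_0>0$,
\begin{equation}\label{eq.cusp}
\int_{y_0}^{2y_0}\int_0^{N^3}|\phi_W(\gamma[x,y,\tau])|^2dx\frac{dy}y\ll Y^\epsilon\|W\|^2.
\end{equation}
Write a frequency as $\xi=\pm mn$, where $m>0$ is a unit of $\Z[1/N]$ and $(n,N)=1$. Its Fourier coefficient has modulus $n^{-1/2}|\lambda_\sigma(n)W_N(\xi)W_\infty(\xi y)|$, where $W_N$ and $W_\infty$ are translates of the chosen local vectors and so have the same norms. As $W_N$ is invariant under the units congruent to $1$ mod $N^3$, we have $\sum_m\max_{\pm n}|W_N(\pm mn)|^2\ll1$. Now \eqref{eq.cusp} follows from Parseval's identity and \eqref{eq.lambda}.

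Let $\mathcal E(A,B)\subset\Gamma'\backslash G$ be the set where $\Z^2g$ has a primitive vector with $|u|\le A$ and $|v|\le B$. Up to a null set, it is covered by finitely many translates, under $\SL_2(\Z)$, of the region $0\le x\le1$, $y\ge B^{-2}$, $|\tau|\le A\sqrt y$. Summing \eqref{eq.cusp} dyadically, we get
\begin{equation}\label{eq.mass}
\int_{\mathcal E(A,B)}|\phi_W|^2dg\ll ABY^\epsilon\|W\|^2.
\end{equation}
By Minkowski's theorem, $\mathcal E(A,B)$ is all of $\Gamma'\backslash G$ when $AB=1$.

\subsubsection*{Step 2: Averaging along the horocycle flow}
Put $\Delta=Y^{-1/3}$. Choose $W$ of norm $1$, supported in $[Y,(1+\Delta)Y]$, with $\|y^2W''\|\ll\Delta^{-2}$. Let $\phi$ and $\phi'$ be the corresponding forms in $\sigma$ and $\sigma'$, and put
\[
\mathcal I(\tau)=\int_0^\infty\int_0^1(\phi\overline{\phi'})([x,y,\tau])\varrho(1/y)\frac{dx\,dy}{y^2}.
\]
By Parseval's identity, the quantity to be estimated is $\mathcal I(0)+O(\Delta Y^\epsilon)$.

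The formula for $\mathcal C$ shows that the generator of the group $\mat10\tau1$ acts on the Kirillov model of $\sigma_\infty$ as $(2\pi iy)^{-1}(\nu-y^2\partial_y^2)$. It therefore sends $W$ to $\nu(2\pi iY)^{-1}W$ plus a vector of norm $O(Y^{\delta_0-1/3})$. Since the group acts unitarily, $\mat10\tau1$ sends $W$ to $e(-\nu\tau/4\pi^2Y)W$ plus a vector of norm $O(|\tau|Y^{\delta_0-1/3})$. The same holds for $\sigma'$. Put $H=Y^{1/4}$. By \eqref{eq.cusp} and Cauchy--Schwarz,
\[
\mathcal I(0)=e(\omega\tau)\mathcal I(\tau)+O(Y^{-1/20}),\qquad0\le\tau\le H.
\]
We average over $\tau$ and fold, obtaining
\begin{equation}\label{eq.fold}
\mathcal I(0)=\frac1H\int_{\Gamma'\backslash G}\phi\overline{\phi'}\,\Sigma\,dg+O(Y^{-1/20}),\qquad\Sigma(g)=\sum_{(u,v)}\varrho(v^2)e\Big(\frac{\omega u}v\Big).
\end{equation}
Here $(u,v)=(c,d)g$, the pair $(c,d)\equiv(0,1)\bmod N^3$ is coprime, $v>0$, and $0\le u\le Hv$. The count in Lemma~\ref{lem.sieve} gives $\Sigma\ll H$. So, by \eqref{eq.mass}, the set $\mathcal E=\mathcal E(H^{1/2},H^{-11/20})$ contributes $O(H^{-1/20}Y^\epsilon)$ to \eqref{eq.fold}.

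\subsubsection*{Step 3: An exponential sum}
Let $g\notin\mathcal E$. By Minkowski's theorem, $\Z^2g$ has a primitive vector $(u_0,v_0)$ with $|u_0|\le H^{1/2}$ and $H^{-11/20}<|v_0|\le H^{-1/2}$. Complete it to a basis, and write $(u,v)=j(u_0,v_0)+m(u_1,v_1)$. Then $(j,m)$ runs over coprime pairs in one class mod $N^3$, and $|m|=|uv_0-u_0v|\ll H^{1/2}$. At most one term has $m=0$.

For fixed $m\neq0$, the variable $j$ lies in an interval of length $O(1/|v_0|)$. As $u/v=u_0/v_0\pm m/(v_0v)$ and $v\asymp1$, the phase has third derivative in $j$ of size $\lambda=|\omega m|v_0^2$. Van der Corput's test \cite[Theorem~5.11]{Ti} bounds such a sum of length $n\geq1$ by $O(n\lambda^{1/6}+n^{1/2}\lambda^{-1/6})$. Passing to a progression of modulus $b$ replaces $(n,\lambda)$ by $(n/b,b^3\lambda)$, which does not increase this bound. We remove the coprimality condition by M\"obius inversion, and the weight by partial summation. This gives
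\[
\Sigma(g)\ll1+\sum_{0<|m|\ll H^{1/2}}d(|m|)\big(|\omega m|^{\frac16}|v_0|^{-\frac23}+|\omega m|^{-\frac16}|v_0|^{-\frac56}+1\big)\ll H^{\frac{19}{20}}Y^{\delta_0}.
\]
Since $\|\phi\|\|\phi'\|\ll Y^\epsilon$ by \eqref{eq.mass}, we conclude that $\mathcal I(0)\ll Y^{-1/80+\delta_0+\epsilon}\ll Y^{-\delta_0}$.
\end{proof}

\section{An approximate converse theorem}\label{sec.converse}

The goal of this section is the following statement.

\begin{theorem}\label{thm.converse}
Let $F$ satisfy {\rm(H1)--(H4)}. Suppose that, for a sequence of $T$ tending to infinity, $F$ has fewer than $T(\log T)^{-2\kappa-5}$ distinct poles $\frac12+it$ with $|t|\le T$. Let $0<\alpha<\frac14$ and $\eta>0$. Then there are arbitrarily large $X$, and coefficients $c_\sigma$ supported on $|\nu_\sigma|\le X\log X$, such that
\begin{equation}\label{eq.approx}
\sum_\sigma|c_\sigma|\le X^{2\alpha},\qquad\sum_{\substack{X\le n\le2X\\(n,N)=1}}\Big|a_n-\sum_\sigma c_\sigma\lambda_\sigma(n)\Big|^2\le\eta XE(X).
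\end{equation}
\end{theorem}

Define $X$ and $Z$ by $Z=(\log X)^{5/4}$ and $T=2XZ$, and write $E=E(X)$. All limits are taken along the given sequence. Fix an integer $k\ge20$ with $k\equiv\mu\bmod2$, and put
\[
f(z)=\sum_{n\ge1}a_nn^{\frac{k-1}2}e(nz),\qquad f^*(z)=\overline{f(-\bar z)}.
\]
For $\gamma=\mat abcd\in\GL_2^+(\R)$, write $(u|\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}u(\gamma z)$. Put $\mathbf d_r=\mat r001$ and $J=\mat0{-1}q0$.

To a holomorphic function $u$ on the upper half-plane, we attach the function $u_X(g)=X^{-k/2}(u|g)(i/X)$ on $G$. Let $\|u\|_*$ be the infimum of those $t\geq0$ for which there is a closed null set $\mathcal Z\subset G$ with
\[
\limsup\frac1E\int_\Omega|u_X|^2dg\le t^2\operatorname{vol}(\Omega)\quad\text{for every compact }\Omega\subset G\smallsetminus\mathcal Z.
\]
This is a seminorm, possibly taking the value $\infty$. It is invariant under $\GL_2^+(\R)$, because $(u|\gamma)_X(g)=u_X(\gamma g)$ for $\gamma\in G$. Put
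\[
W_k(y)=y^{\frac k2}e^{-2\pi y},\qquad\mathbf f(z)=\sum_{n\ge1}a_nn^{-\frac12}W_k\Big(\frac{ny}X\Big)e(nx).
\]
On compact subsets of $G^\circ$, the matrix $[x,y,\tau]$ sends $i/X$ to $x+iy/X+O(X^{-2})$. Estimating trivially, we see that there
\begin{equation}\label{eq.lift}
f_X([x,y,\tau])=\mathbf f(x+iy)+O(X^{-1/2+\epsilon}).
\end{equation}

\begin{lemma}\label{lem.flat}
For $u$ in the span of the functions $f|\mathbf d_r$, $r\in\Q_{>0}$, the measure $E^{-1}|u_X|^2dg$ converges vaguely on $G^\circ$ to $\|u\|_*^2dg$. On this span, $\|\cdot\|_*^2$ is a Hermitian form, and $\|f\|_*>0$. There are numbers $\xi_p=\bar a_pp^{-1/2}+O(p^{-3/2})$ such that each of the two families
\[
u_p=f|\mathbf d_p-\xi_pf,\qquad u_p'=f|\mathbf d_{1/p}-\bar\xi_pf,
\]
indexed by the primes, is orthogonal and has norms at most $\|f\|_*$.
\end{lemma}
\begin{proof}
By \eqref{eq.lift}, we may replace $(f|\mathbf d_r)_X$ by $\mathbf f(rz)$. The product $\mathbf f(rz)\overline{\mathbf f(r'z)}$ is periodic in $x$. By Lemma~\ref{lem.shift} and partial summation, its Fourier coefficient at each fixed non-zero frequency is $o(E)$, locally uniformly in $y$. If $r/r'=l/l'$ in lowest terms, its constant term is
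\[
\sum_{n\ge1}\frac{a_{l'n}\bar a_{ln}}{n\sqrt{ll'}}W_k\Big(\frac{rl'ny}X\Big)^2.
\]
Separate the part of $n$ composed of primes dividing $ll'$, and apply \eqref{eq.mean}. After division by $E$, the constant term tends to a limit independent of $y$. By Weyl's criterion, this proves the first two assertions, with $\|f\|_*^2=A_1\int W_k^2\,dy/y$. When $l\ne l'$, and each is prime or $1$, the limit is $\xi_l\bar\xi_{l'}\|f\|_*^2$, where
\[
\xi_1=1,\qquad\xi_p=p^{-\frac12}\Theta_p^{-1}\sum_{j\ge0}a_{p^j}\bar a_{p^{j+1}}p^{-j}.
\]
The last assertion follows on expanding the inner products.
\end{proof}

The hypothesis on the poles is used only in the next lemma.

\begin{lemma}\label{lem.Fricke}
There is a constant $\varepsilon$ of modulus $1$ such that $\|f-\varepsilon f^*|J\|_*=0$.
\end{lemma}
\begin{proof}
Put $\Gamma_k(s)=(2\pi)^{-s-(k-1)/2}\Gamma(s+\frac{k-1}2)$. In vertical strips, Stirling's formula gives $\gamma(s)=2\Gamma_k(s)(s/2\pi)^{(\mu-k)/2}(1+O(1/|s|))$ as $|\Im s|\to\infty$. The exponent is an integer. So \eqref{eq.FE} implies that, with one constant $\varepsilon$ for both signs of $\Im s$,
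\begin{equation}\label{eq.FEk}
\varepsilon i^{-k}q^{\frac12-s}\Gamma_k(1-s)\bar F(1-s)=\Gamma_k(s)F(s)(1+O(1/|s|)).
\end{equation}

Fix $A>1$. Write $z=x+iy=q^{-1/2}re^{i\theta}$, where $\theta$ or $\pi-\theta$ lies in $[1/(AX),A/X]$. Integrals in $\theta$ are taken over this set, and implied constants may depend on $A$. Define
\[
\MM u(t)=\int_0^\infty y^{\frac k2}u(z)e^{-\log^2r}r^{it}\frac{dr}r.
\]
Let $u=f-\varepsilon f^*|J$. It suffices to prove that, for every $A$,
\begin{equation}\label{eq.goal}
X\iint|\MM u(t)|^2dt\,d\theta=o(E).
\end{equation}
Indeed, Plancherel's theorem then gives $\int_\Omega|u_X|^2=o(E)$ for each compact $\Omega\subset\pm G^\circ$ on which $x\neq0$.

Since $J$ sends $(r,\theta)$ to $(1/r,\pi-\theta)$, we have $\MM(f^*|J)=e^{-ik\theta}\overline{\MM f}$. Hence $|\MM u|\le2|\MM f|$. By Mellin inversion,
\begin{equation}\label{eq.Mellin}
\MM f(t)=\frac1{2i\sqrt\pi}\int_{\Re s=5/4}F(s)\KK(s)e^{(s-\frac12-it)^2/4}ds,
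\end{equation}
where, for $-\frac14\le\Re s\le\frac54$,
\[
\KK(s)=q^{\frac s2-\frac14}(\sin\theta)^{\frac k2}\Gamma_k(s)e^{i(\frac\pi2-\theta)(s+\frac{k-1}2)}\ll X^{-\frac k2}(1+|s|)^{\Re s+\frac k2-1}e^{-|\Im s|/(AX)}.
\]
Likewise, $\varepsilon\MM(f^*|J)$ is given by the same integral over $\Re s=-\frac14$, with $\Gamma_k(s)F(s)$ replaced by the left side of \eqref{eq.FEk}. Estimating \eqref{eq.Mellin} trivially, we may restrict \eqref{eq.goal} to $X^{3/4}\le|t|\le XZ$. Let $\mathcal B$ be the set of such $t$ which lie within $2Z$ of the ordinate of a pole of $F$.

\subsubsection*{Step 1: Away from the poles}
Let $t\notin\mathcal B$. By \cite[Proposition~5.7]{IK}, there are horizontal segments across the strip, above and below $t$ and at distance between $Z$ and $Z+1$ from it, on which $\log|F|\ll\log^2X$. Both these segments and the tails of the vertical lines contribute $\exp(O(\log^2X)-Z^2/4)$, which is negligible. The rectangle that they cut out contains no pole. By Cauchy's theorem, only the error term in \eqref{eq.FEk} remains. As $F(s)\ll|s|^{3/2}$ on the left edge, we get $\MM u(t)\ll X^{-3/4}$. These $t$ contribute $o(1)$ to \eqref{eq.goal}.

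\subsubsection*{Step 2: A factorisation}
Fix $0<\delta<\frac1{10}$. Choose a smooth $\varphi$ with $0\le\varphi\le1$, supported in $[\delta,3]$ and equal to $1$ on $[2\delta,2]$. Let $\mathcal Q$ be as in Lemma~\ref{lem.moments}. Let $M(s)$ be the Dirichlet series $Fe^{-\mathcal Q}$ truncated to $n\le X^{1/2}$, and put
\[
R=\sum_{0\le j\le2/\delta}\frac{\mathcal Q^j}{j!},\qquad F-MR=\sum_ne_nn^{-s}.
\]
Then $e_n\ll d_{3D}(n)$, and the coefficients of $R$ and $e^{\mathcal Q}$ agree up to $X^2$.

Suppose that $n\le X^2$ has no repeated prime factor exceeding $X^\delta$. Let $n^\flat$ be its largest divisor free of primes exceeding $X^{2\delta}$. The identity $F=Fe^{-\mathcal Q}\cdot e^{\mathcal Q}$ expresses $a_n$ as a sum of non-negative multiples of $a_n$, in which the first factor contributes only at divisors of $n^\flat$. Thus $|e_n|\le|a_n|$, and $e_n=0$ unless $n^\flat>X^{1/2}$. By \eqref{eq.div}, for $Y\le X^2$ and large $X$,
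\[
\sum_{n\le Y}|e_n|^2\ll\sum_{n\le Y}|a_n|^2\frac{\log n^\flat}{\log X}+YX^{-\delta/2}\ll\delta YE.
\]
Write $f=f_1+f_2$, where $f_1$ is formed from $MR$ and $f_2$ from the $e_n$. The region $\rho\le r\le2\rho$ has $x\ll\rho$ and $y\asymp\rho/X$. For $X^{-1/2}\le\rho\le X^{1/2}$, Parseval's identity in $x$ bounds the integral of $Xy^k|f_2|^2\,d\theta\,dr/r$ over this region by $O((1+1/\rho)\delta E)$. The Gaussian factor makes the other $\rho$ negligible. Summing dyadically, we get $X\iint|\MM f_2|^2dt\,d\theta\ll\delta E$.

\subsubsection*{Step 3: Near the poles}
The set $\mathcal B'=\mathcal B+[-Z,Z]$ has measure $\ll ZT(\log T)^{-2\kappa-5}\ll X(\log X)^{-2\kappa-5/2}$. In the analogue of \eqref{eq.Mellin} for $f_1$, we move the contour to $\Re s=\frac12$. This gives
\[
\int_{\mathcal B}|\MM f_1|^2dt\ll\int_{\mathcal B'}|(MR\KK)(\tfrac12+it)|^2dt+o(1).
\]
We apply H\"older's inequality for the measure $|\KK(\frac12+it)|^2dt\ll dt/X$. By Lemma~\ref{lem.moments}, each moment of $R$ over $\mathcal B'$ is $O_\delta(1)$. By the mean value theorem, the fourth moment of $M$ is
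\[
\ll\prod_{p\le X}\Big(1+\frac{4|a_p|^2}p+O\Big(\frac1{p^2}\Big)\Big)\ll(\log X)^{4\kappa}.
\]
So the integral is $\ll_{\delta,\epsilon}(\log X)^{2\kappa-(2\kappa+5/2)(1/2-\epsilon)}$, which is $o(E)$ for small $\epsilon$. Altogether, the left side of \eqref{eq.goal} is $O(\delta E)+o(E)$, and $\delta$ was arbitrary.
\end{proof}

\begin{prop}\label{prop.invariance}
For every $\gamma\in\Gamma_1(N)$, we have $\|f|\gamma-f\|_*=0$.
\end{prop}
\begin{proof}
Write $u\equiv u'$ when $\|u-u'\|_*=0$. Let $\gamma=\mat abcd$, where we may assume that $c\ne0$. Since $J\mat10c1=\mathbf t^{-c/q}J$ and $c/q\in\Z$, Lemma~\ref{lem.Fricke} gives
\begin{equation}\label{eq.lower}
f|\mat10c1\equiv f.
\end{equation}
Let $p$ run over a finite set of primes with $pa\equiv1\bmod c$. If $pa=1+cm$, then
\[
\mathbf d_p\gamma=\mathbf t^m\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}1&0\\0&p\end{pmatrix}\mathbf t^{pb-md}.
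\]
The function $f|\mathbf d_{1/p}$ has period $p$. By \eqref{eq.lower} and the Chinese remainder theorem, there is a single integer $j$ with $f|\mathbf d_p\gamma\equiv f|\mathbf d_{1/p}\mathbf t^j$ for all these $p$. Equivalently,
\[
\xi_pf|\gamma-\bar\xi_pf\equiv u_p'|\mathbf t^j-u_p|\gamma.
\]
By Lemma~\ref{lem.flat} and the invariance of the seminorm, any complex numbers $z_p$ satisfy
\begin{equation}\label{eq.Bessel}
\Big\|\sum_pz_p(\xi_pf|\gamma-\bar\xi_pf)\Big\|_*\le2\Big(\sum_p|z_p|^2\Big)^{\frac12}\|f\|_*.
\end{equation}
First take $\gamma=\mat10N1$ and $z_p=\bar\xi_p-\xi_p$. By \eqref{eq.lower}, we obtain $\sum_{p\equiv1\bmod N}|\xi_p-\bar\xi_p|^2\le4$. For general $\gamma$, our primes are all $1$ mod $N$. Taking $z_p=\bar\xi_p$ in \eqref{eq.Bessel} and using Cauchy--Schwarz, we therefore find
\[
\|f|\gamma-f\|_*\le4\Big(\sum_p|\xi_p|^2\Big)^{-\frac12}\|f\|_*.
\]
By (H3), the sum can be made arbitrarily large.
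\end{proof}

We next replace $f$ by a function which is exactly invariant. Put
\[
S_P(z)=\varrho(y/P)\mathbf f(z),\qquad\Phi=\PP_hS_1,\qquad\Omega_0=\{[x,y,\tau]:0\le x\le1,\ \tfrac12\le y\le2,\ 1\le\tau\le2\}.
\]
For $1\le P\le X^{1/2}$, \eqref{eq.mean} gives $\|S_P\|^2\ll E/P$. In particular, $\|\Phi\|^2\ll E$. The function $\Phi$ is smooth, compactly supported mod $\Gamma$, and orthogonal to the constants. Applying $\mathcal C$ to $S_1^h$, we see that
\begin{equation}\label{eq.Casimir}
\|\mathcal C\Phi\|^2\ll_hX^2E.
\end{equation}

\begin{lemma}\label{lem.Phi}
There is a constant $c_0>0$ such that
\[
\lim_{h\to\infty}\limsup_{X\to\infty}\frac1E\int_{\Omega_0}|\Phi-c_0f_X|^2dg=0.
\]
\end{lemma}
\begin{proof}
Let $\Psi_h$ be the image of the seed $\varrho(y)$ under $\PP_h$. Fix $h$. Only finitely many cosets $\Gamma_\infty\gamma$ contribute to $\Phi$ on $\Omega_0$. Each contributes on a compact set $\Omega$ such that $\Omega$ and $\gamma\Omega$ both lie in $G^\circ$. Proposition~\ref{prop.invariance} gives $\int_\Omega|f_X(\gamma g)-f_X(g)|^2dg=o(E)$, since, by Lemma~\ref{lem.flat}, a small neighbourhood of a closed null set carries little of the mass of either term. With \eqref{eq.lift}, this shows that $\int_{\Omega_0}|\Phi-\Psi_hf_X|^2=o(E)$.

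By Lemma~\ref{lem.flat}, it remains to show that $\Psi_h$ tends in $L^2(\Gamma\backslash G)$ to a positive constant. By the count in Lemma~\ref{lem.sieve} and the smoothness of $\varrho$,
\[
\Psi_h(g)=\int\Psi_1\left(g\mat10{-\tau}1\right)h^{-1}\varrho(\tau/h)d\tau+O(1/h).
\]
The horocycle flow is ergodic, so this converges to the mean value of $\Psi_1$.
\end{proof}

\begin{lemma}\label{lem.MR}
Let $L$ be large in terms of $\alpha$, let $h$ be large in terms of $L$, and let $X$ be large in terms of $h$. Put $S_*(z)=y\varrho(y/X)e(x)$. There is a set $\mathcal U$ of representations $\sigma$ with $|\nu_\sigma|\le X\log X$, such that the projection $\Pi_{\mathcal U}$ onto $\bigoplus_{\sigma\in\mathcal U}\HH_\sigma$ satisfies
\[
\|\Phi-\Pi_{\mathcal U}\Phi\|^2\ll E/L,\qquad\|\Pi_{\mathcal U}\PP_1S_*\|\le X^{\alpha+o(1)}.
\]
The implied constant is independent of $L$ and $h$.
\end{lemma}
\begin{proof}
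We work separately in each Eisenstein space $\HH_{\chi_1,\chi_2}$, and in the cuspidal part of each eigenspace of the diamond operators. All vectors are understood to be projected to the chosen space. In the Eisenstein case, take $w_p$ from (H4). In the cuspidal case, take $w_p=a_p$.

For $i\ge1$, define
\[
\log\log P_i=3^iL,\qquad\log Q_i=(\log P_i)^2,\qquad\alpha_i=\alpha(1-2^{-i}).
\]
Thus $\log P_{i+1}=(\log P_i)^3$. Let $i_0$ be the least index with $\log P_{i_0}\ge(\log\log X)^2$, so that $\log Q_{i_0}\le(\log\log X)^{12}$. We assume that $h\ge Q_1$, and consider only $i\le i_0$. Cut $(P_i,Q_i]$ into a family $\mathcal J_i$ of $O(\log^3P_i)$ intervals, each with ratio of endpoints at most $1+1/\log P_i$. Write $P_I$ for the left endpoint of $I$, and let $B_I$ be as in Lemma~\ref{lem.amp}.

\subsubsection*{Step 1: Extracting a prime}
Put $\mathcal L_i=\sum_{P_i<p\le Q_i}w_p\bar a_p/p$, so that $|\mathcal L_i|\asymp3^iL$. We claim that
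\begin{equation}\label{eq.extract}
\Big\|\Phi-\mathcal L_i^{-1}\sum_{I\in\mathcal J_i}B_I\PP_hS_{P_I}\Big\|^2\ll\frac E{3^iL}.
\end{equation}
We have
\[
V_pS_P(z)=\varrho(py/P)\sum_{n\equiv0\bmod p}a_{n/p}n^{-\frac12}W_k(ny/X)e(nx),
\]
and $\varrho(py/P_I)=\varrho(y)+O(1/\log P_i)$ for $p\in I$. Apply Lemma~\ref{lem.TK} with $z_p=w_p/\mathcal L_i$, and use partial summation; the terms with $n\le X^{1/2}$ are negligible. We obtain
\[
\Big\|S_1-\mathcal L_i^{-1}\sum_I\sum_{p\in I}w_pV_pS_{P_I}\Big\|^2\ll\frac E{3^iL}.
\]
By Lemma~\ref{lem.sieve}, it remains to bound the terms involving $U_p$ in \eqref{eq.Hecke}. The seed $U_pS_{P_I}$ is supported in $y\asymp p^2$, and has norm $O(\sqrt E/p)$ by \eqref{eq.div}. So the primes in $(2^j,2^{j+1}]$ contribute a seed of norm $O(\sqrt E/j)$. The supports of these seeds have bounded overlap, so their sum has squared norm $O(E/\log P_i)$. This proves \eqref{eq.extract}.

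\subsubsection*{Step 2: The iteration}
For $I\in\mathcal J_i$, let $\Pi_I$ be the spectral projection to the set where $|B_I|>P_I^{1-\alpha_i}$. Call $i$ \emph{good} at a point of the spectrum if this inequality fails there for every $I\in\mathcal J_i$. Let $\Pi^{(i)}$ project to the set where $i$ is the least good index. We show that, for $I\in\mathcal J_i$ and $P=P_I$,
\begin{equation}\label{eq.good}
\|\Pi^{(i)}B_I\PP_hS_P\|\ll\sqrt E\,P_i^{-\alpha2^{-i-1}}\log^3P_i.
\end{equation}
If $i=1$, then $h\ge P$, and Lemma~\ref{lem.sieve} gives $\|\PP_hS_P\|\ll\sqrt E/P$. This implies \eqref{eq.good}.

If $i\ge2$, then $i-1$ is not good on the range of $\Pi^{(i)}$. Hence the left side of \eqref{eq.good} is at most $P^{1-\alpha_i}\sum_{I'\in\mathcal J_{i-1}}\|\Pi_{I'}\PP_hS_P\|$. Fix $I'$, and put $P'=P_{I'}$ and $\ell=\lceil\log P/\log P'\rceil$. Relative to $I'$, \eqref{eq.div} gives $\|S_P^{(r)}\|^2\ll C^rE/(r!P)$. By Lemma~\ref{lem.amp},
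\begin{align*}
P^{1-\alpha_i}\|\Pi_{I'}\PP_hS_P\|&\le P^{1-\alpha_i}P'^{-\ell(1-\alpha_{i-1})}\|B_{I'}^\ell\PP_hS_P\|\\
&\ll\sqrt E\,P^{-\alpha_i}P'^{\ell\alpha_{i-1}}(C\ell)^{\ell/2}\le\sqrt E\,P^{-\alpha2^{-i}}P'(C\ell)^{\ell/2}.
\end{align*}
Moreover,
\[
\frac{\log(P'(C\ell)^{\ell/2})}{\log P}\ll\frac{\log\log Q_i}{\log P_{i-1}}\ll3^iLe^{-3^{i-1}L},
\]
so the left side is less than $\alpha2^{-i-1}$ when $L$ is large. This proves \eqref{eq.good}.

Summed over $I\in\mathcal J_i$, the right side of \eqref{eq.good} is $O(\sqrt E/\log P_i)$. Together with \eqref{eq.extract}, this gives $\|\Pi^{(i)}\Phi\|^2\ll E/(3^iL)$. So the part of $\Phi$ on which some index is good has squared norm $O(E/L)$.

\subsubsection*{Step 3: The remaining spectrum}
By \eqref{eq.Casimir}, the part of $\Phi$ on which $|\mathcal C|>X\log X$ has squared norm $o(E)$. On the rest of an Eisenstein space, (H4) gives $B_I\ll P_I^{1/2}\log^2X$, so $i_0$ is good there. We therefore let $\mathcal U$ consist of those $\sigma$ with $|\nu_\sigma|\le X\log X$ at which $i_0$ is not good. The first assertion follows.

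For the second, let $I\in\mathcal J_{i_0}$, $P=P_I$, and $\ell=\lceil\log X/\log P\rceil$. The seed $S_*$ has the single frequency $1$, is supported in $y\ge X$, and has norm $O(\sqrt X)$. By Lemma~\ref{lem.amp},
\[
\|\Pi_I\PP_1S_*\|\le P^{-\ell(1-\alpha)}\|B_I^\ell\PP_1S_*\|\ll(C\ell)^{\ell/2}P^{\alpha\ell}=X^{\alpha+o(1)}.
\]
There are $X^{o(1)}$ such intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.converse}]
For $n\ge1$, define the linear functional
\[
\beta_n(\Psi)=\sqrt n\int\int_0^\infty\int_0^1\Psi([x,y,\tau])e(-nx)\varrho\Big(\frac{ny}X\Big)\varrho(\tau)\,dx\frac{dy}yd\tau.
\]
By Cauchy--Schwarz and Parseval's identity, $\sum_{X\le n\le2X}|\beta_n(\Psi)|^2\ll X\int_{\Omega_0}|\Psi|^2$. Regarding $\mathbf f$ as a function on $G^\circ$, we have $\beta_n(c_0\mathbf f)=c_1a_n$, where $c_1=c_0\int W_k\varrho\,dy/y>0$. Choose $L$, and then $h$, sufficiently large. By \eqref{eq.lift} and Lemmas~\ref{lem.Phi} and~\ref{lem.MR}, for large $X$ we have
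\[
\sum_{X\le n\le2X}|a_n-c_1^{-1}\beta_n(\Pi_{\mathcal U}\Phi)|^2\le\eta XE.
\]
On $\HH_\sigma$, the Hecke relations give $\beta_n=\lambda_\sigma(n)\beta_1$ for $(n,N)=1$. Let $\Phi_\sigma$ be the component of $\Phi$ in $\HH_\sigma$, and put $c_\sigma=\beta_1(\Phi_\sigma)/c_1$ for $\sigma\in\mathcal U$. By unfolding, $\beta_1(\Psi)=\langle\Psi,\PP_1S_*\rangle$. Hence $\sum|c_\sigma|\ll\|\Phi\|\,\|\Pi_{\mathcal U}\PP_1S_*\|\le X^{\alpha+o(1)}$, and \eqref{eq.approx} follows.
\end{proof}

\section{Proof of Theorems~\ref{thm.main} and~\ref{thm.aut}}\label{sec.proof}

We first show that the conclusion of Theorem~\ref{thm.converse} is incompatible with $\kappa>1$.

\begin{prop}\label{prop.convex}
Let $\alpha=10^{-6}$. If $\eta$ is sufficiently small and $X$ is sufficiently large, then no coefficients $c_\sigma$ supported on $|\nu_\sigma|\le X\log X$ satisfy \eqref{eq.approx}.
\end{prop}
\begin{proof}
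Suppose that \eqref{eq.approx} holds, and put $b_n=\sum c_\sigma\lambda_\sigma(n)$ and $\delta=\delta_0/10$. For a sequence $z$, and for $j\in\{0,1,2\}$, define
\[
M_j(z)=\frac1X\sum_{X^\delta<p_1,\dots,p_j\le X^{2\delta}}\ \sum_{(m,N)=1}|z_{p_1\cdots p_jm}|^2\varrho\Big(\frac{p_1\cdots p_jm}X\Big).
\]
Each $M_j^{1/2}$ is a seminorm. An integer $n\le2X$ has $O(1)$ prime factors exceeding $X^\delta$, so $M_j(a-b)\ll\eta E(X)$.

Call a term degenerate if $p_1,\dots,p_j,m$ are not pairwise coprime. By \eqref{eq.div}, the degenerate terms of $M_j(a)$ are negligible. Hence \eqref{eq.mean} and (H2) give
\[
M_j(a)\sim A_NE(X)\kappa^jI_j,\qquad I_j=\int_{[\delta,2\delta]^j}(1-u_1-\dots-u_j)^{\kappa-1}\frac{du_1\cdots du_j}{u_1\cdots u_j},
\]
where $I_0=1$. Since $1-u_1-u_2<(1-u_1)(1-u_2)$ and $\kappa>1$, we have
\begin{equation}\label{eq.concave}
I_0I_2<I_1^2.
\end{equation}

In $M_j(b)$, we replace $\lambda_\sigma(p_1\cdots p_jm)$ by $\lambda_\sigma(p_1)\cdots\lambda_\sigma(p_j)\lambda_\sigma(m)$. This changes only degenerate terms. By \eqref{eq.lambda}, the sum of $|\lambda_\sigma(n)|^2$ over the multiples $n\le Y$ of an integer $l$ is $O(X^\epsilon Yl^{2\vartheta-1})$ for $Y\le2X$. So, both before and after the replacement, the degenerate terms contribute
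\[
\ll X^{4\alpha+\epsilon}\sum_{p_1>X^\delta}p_1^{4\vartheta-2}\sum_{p_2\le X^{2\delta}}p_2^{2\vartheta-1}\ll X^{4\alpha+\epsilon-\delta/8}=o(1).
\]
Now expand the square, and apply Proposition~\ref{prop.RS} to the sum over $m$. This is permitted, because its length $Y$ satisfies $Y^{1+\delta_0}\ge X^{(1-4\delta)(1+\delta_0)}\ge X\log X$. The total error is $O(X^{4\alpha+\delta-\delta_0(1-4\delta)})=o(1)$. Therefore
\[
M_j(b)=\sum_\sigma|c_\sigma|^2r_\sigma t_\sigma^j+o(1),\qquad t_\sigma=\sum_{X^\delta<p\le X^{2\delta}}\frac{|\lambda_\sigma(p)|^2}p.
\]
The three main terms are the moments of order $0$, $1$ and $2$ of a positive measure. Applying Cauchy--Schwarz to them and comparing with $M_j(a)$, we get $I_1^2\le I_0I_2+O(\sqrt\eta)+o(1)$. For small $\eta$ and large $X$, this contradicts \eqref{eq.concave}.
\end{proof}

By Theorem~\ref{thm.converse} and Proposition~\ref{prop.convex}, any $F$ satisfying (H1)--(H4) has at least $T(\log T)^{-2\kappa-5}$ distinct poles $\frac12+it$ with $|t|\le T$, for all large $T$. It remains to check the hypotheses.

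\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Brauer induction, $F(s)=L(s,\psi)$ is a product of integral powers of finite order Hecke $L$-functions. Each of these divides a Dedekind zeta function, so ERH gives (H1). The Chebotarev theorem under ERH gives (H2) with $\kappa=\langle\psi,\psi\rangle$. We have $\kappa\ge2$, because $\psi$ has constituents of both positive and negative multiplicity.

Choose $N\ge5$ such that $N/q\in\Z$ and such that $\Q(e^{2\pi i/N})$ contains the maximal abelian subfield of $K$. For $b$ and $c$ as in (H3), the automorphism of $\Q(e^{2\pi i/c})$ given by $b$ is trivial on the intersection of this field with $K$. So a positive density of primes are congruent to $b$ mod $c$ and split completely in $K$. These primes have $a_p=2$, which proves (H3).

Suppose that $\psi$ is not a combination of two linear characters. Given $\chi_1$ and $\chi_2$, choose an irreducible constituent $\phi$ of $\psi$ different from both, and let $w_p$ be its value at Frobenius. The first part of (H4) holds with $m=\langle\phi,\psi\rangle\ne0$. The characters $\phi\bar\chi_j$ are irreducible and non-trivial, so the second part follows from ERH by Brauer induction and the explicit formula. This proves the theorem for such $\psi$.

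In the remaining case, $\psi=m_1\chi_1-m_2\chi_2$ with $m_1,m_2>0$, where $\chi_1\ne\chi_2$ are primitive Dirichlet characters. Let $\rho$ run over the non-trivial zeros of $L(s,\chi_2)$ with $0<\Im\rho\le T$. By \cite{GKS}, we have $\sum_\rho L(\rho,\chi_1)=\frac T{2\pi}\log T+O(T)$. The $\rho$ lie on the critical line, with $O(\log T)$ of them in each unit interval. Hence
\[
\sum_\rho|L(\rho,\chi_1)|^2\ll\log T\int_0^{T+1}\big(|L|^2+|LL'|\big)(\tfrac12+it,\chi_1)\,dt\ll T\log^3T.
\]
By Cauchy--Schwarz, $L(\rho,\chi_1)\ne0$ at $\gg T/\log T$ zeros counted with multiplicity, and so at $\gg T/\log^2T$ distinct zeros. Each of these is a pole of $L(s,\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.aut}]
Let $F(s)=L(s,\pi)/L(s,\pi')$, so that $a_p=\lambda_\pi(p)-\lambda_{\pi'}(p)$. Then (H1) holds by assumption, and the prime number theorem for Rankin--Selberg $L$-functions gives (H2) with $\kappa=2$. Choose $N\ge5$, with $N/q\in\Z$, divisible by the conductors of the finitely many characters $\chi$ with $\pi\otimes\chi\cong\pi$ or $\pi'\otimes\chi\cong\pi'$. Detect the congruence in (H3) by characters mod $c$. Only these self-twists give main terms, and each has $\chi(b)=1$, so the sum diverges. Finally, (H4) holds with $w_p=\lambda_\pi(p)$ and $m=1$.
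\end{proof}

\end{document}
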